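\documentclass[11pt]{article}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\texttt{bb}}
\newcommand{\cost}{\operatorname{cost}}

\title{Balanced bipartite distance of $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp bound on the number of edges that must be removed to make an $n$-vertex $K_{r+1}$-free graph balanced bipartite, for all odd $r\ge125$ and all even $r\ge1000$. For odd $r$ it is $\frac{(r-1)^2}{4r^2}n^2$, attained only by the Tur\'an graph. For even $r$ it is $\frac{3r^2-10r+9}{4r(3r-4)}n^2$, attained only by a complete $r$-partite graph with one smaller part. This extends the theorem of Balogh, Buczek, Grzesik and Kuc on $K_4$-free graphs to all but finitely many cliques.
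\end{abstract}

\section{Introduction}

Two old problems of Erd\H{o}s \cite{Erdos} ask how many edges must be removed to make a triangle-free graph bipartite, and how few edges one can guarantee on half of its vertices. Their analogues for $K_4$-free graphs were solved by Sudakov \cite{Sudakov} and Reiher \cite{Reiher}, respectively.

Balogh, Clemen and Lidick\'y \cite{BCL} studied a parameter that controls both quantities. The \emph{balanced bipartite distance} $\bb(G)$ of an $n$-vertex graph $G$ is the minimum of $e(A)+e(V(G)\setminus A)$ over all sets $A$ of $\lfloor n/2\rfloor$ vertices. They settled the triangle-free case, where the extremal graph has unequal parts.

\begin{theorem}[Balogh, Clemen and Lidick\'y \cite{BCL}]\label{thm:k3}
If $n$ is even and sufficiently large, then every triangle-free graph $G$ on $n$ vertices has $\bb(G)\le n^2/16$, with equality only for $K_{3n/4,n/4}$.
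\end{theorem}

Their conjecture for $K_4$-free graphs was recently proved with flag algebras. Here the Tur\'an graph is extremal.

\begin{theorem}[Balogh, Buczek, Grzesik and Kuc \cite{BBGK}]\label{thm:k4}
Every $K_4$-free graph $G$ on $n$ vertices has $\bb(G)\le n^2/9$.
\end{theorem}

We are not aware of a sharp bound on $\bb$ for any larger clique. Without the balance condition, Sudakov \cite{Sudakov} conjectured that the Tur\'an graph is extremal for all larger cliques, and Hu, Lidick\'y, Martins, Norin and Volec \cite{HLMNV} confirmed this for $K_6$. See \cite{BChL} for a recent account.

We show that Theorems \ref{thm:k3} and \ref{thm:k4} belong to two different families, distinguished by parity.

\begin{theorem}\label{thm:main}
Let $G$ be a $K_{r+1}$-free graph on $n$ vertices.
\begin{enumerate}
\item If $r\ge125$ is odd, then
\[\bb(G)\le\frac{(r-1)^2}{4r^2}\,n^2,\]
with equality only if $G$ is complete $r$-partite with equal parts.
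\item If $r\ge1000$ is even, then
\[\bb(G)\le\left(\frac{r-2}{4r}+\frac1{4r(3r-4)}\right)n^2,\]
with equality only if $G$ is complete $r$-partite with parts in the ratio $(3r-3):\dots:(3r-3):(2r-3)$.
\end{enumerate}
In both cases the graphs described attain the bound whenever $n$ is even.
\end{theorem}

For $r=3$ the first bound is $n^2/9$. For $r=2$ the second bound is $n^2/16$ and the ratio is $3:1$. As with Theorem \ref{thm:k4}, the odd case contains the sharp bounds for both the bipartite distance and the sparsest half. The even case shows that the balanced version of Sudakov's conjecture is false, since the Tur\'an graph gives only $\frac{r-2}{4r}n^2$.

The constructions work for every $r\ge2$, but our upper bound does not. The odd values $5\le r\le123$ and the even values $4\le r\le998$ remain open, and we do not obtain new proofs of Theorems \ref{thm:k3} and \ref{thm:k4}.

The proof uses no computer and has two steps. First, we partition the complement of $G$ into $r$ dense parts. F\"uredi's proof of the stability theorem \cite{Furedi} does this by repeatedly removing a neighborhood, but the resulting estimate is slightly too weak here. (A strengthening of his theorem is also an ingredient of \cite{HLMNV}.) When the complement is sparse, we instead remove a set built around a large clique, and add a few edges to what remains so that its independence number still drops. When it is dense, a triangle count shows that a random neighborhood is good enough.

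Second, we distribute the parts randomly between the two sides and split one of them, as is done for tripartite graphs in \cite{BCL,BBGK}. For even $r$ we also need to keep a dense remainder of the complement together on one side.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:simple} restates the problem for weighted graphs and evaluates the constructions. Section \ref{sec:counts} contains two estimates for graphs of bounded independence number, which are used in Section \ref{sec:partition} to build the partition. Sections \ref{sec:odd} and \ref{sec:even} treat odd and even $r$.

\section{Notation}\label{sec:notation}

A \emph{weighted graph} $H$ consists of a finite set $V$, positive weights $w_v$, and a symmetric adjacency relation $\sim$ in which \emph{every vertex is adjacent to itself}. We write $w(A)=\sum_{v\in A}w_v$, and use the same convention for other vectors indexed by $V$. Put
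\[N[v]=\{u:u\sim v\},\qquad d(v)=w(N[v]),\qquad h(A,B)=\sum_{u\in A,\ v\in B,\ u\sim v}w_uw_v,\]
and $h(A)=h(A,A)$. Sums over $u\sim v$ run over ordered pairs. Thus $h(A)\le w(A)^2$, with equality exactly when $A$ is a clique. By $\alpha(H)$ we denote the largest number of pairwise nonadjacent vertices.

\begin{definition}
For $x\in[-1,1]^V$ let
\[\Phi(x)=\sum_{u\sim v}w_uw_v(1+x_ux_v).\]
The vector $x$ is \emph{balanced} if $\sum_vw_vx_v=0$. Let $F(H)$ be the maximum of $\Phi$ over balanced vectors.
\end{definition}

To \emph{split} a vertex is to replace it by two adjacent copies that have its neighbors and share its weight. This does not change $\alpha(H)$ or $h(V)$. It does not change $F(H)$ either, because $\Phi$ and the balance condition depend only on the weighted average of $x$ over the two copies. Whenever we choose a subset or a partition of $V$, we allow finitely many vertices to be split first.

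For a partition $V_1,\dots,V_p$ of $V$, in which parts may be empty, we always write
\[a_i=w(V_i),\qquad I=\sum_ih(V_i),\qquad X=\sum_{i<j}h(V_i,V_j),\]
so that $h(V)=I+2X$. Finally, $y_+=\max(y,0)$, and
\[\gamma_r=1\quad\text{for odd }r,\qquad \gamma_r=\frac r{3r-4}\quad\text{for even }r.\]
Both bounds in Theorem \ref{thm:main} equal $\frac{n^2}{4r^2}(r^2-2r+\gamma_r)$.

\section{Simple reductions}\label{sec:simple}

\subsection{Passing to the complement}

\begin{lemma}\label{lem:complement}
Let $G$ be a graph on $n$ vertices, and let $H$ be its complement with a loop and weight $r/n$ at every vertex. Then $\bb(G)\le\frac{n^2}{4r^2}(r^2-F(H))$, with equality if $n$ is even.
\end{lemma}

\begin{proof}
For every balanced $x$ we have
\begin{equation}\label{eq:complement}
\sum_{\{u,v\}\in E(G)}\frac{1+x_ux_v}2=\frac{n^2}{4r^2}\bigl(r^2-\Phi(x)\bigr).
\end{equation}
For a $\pm1$ vector, the left side counts the edges inside the two classes.

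Start from a balanced $x$ with $\Phi(x)=F(H)$. If two coordinates $x_u,x_v$ lie in $(-1,1)$, replace them by $x_u+\tau$ and $x_v-\tau$. The left side of \eqref{eq:complement} is concave in $\tau$, so we can make one of them $\pm1$ without increasing it. Eventually at most one coordinate lies in $(-1,1)$. Such a coordinate is an integer, hence $0$, and we round it to the better of $\pm1$. The two resulting classes differ in size by at most one, which proves the inequality.

If $n$ is even, every balanced bipartition is a balanced vector, so \eqref{eq:complement} gives equality.
\end{proof}

\subsection{The extremal graphs}

\begin{definition}
A weighted graph is \emph{$r$-extremal} if it is a disjoint union of $r$ cliques with the following weights. For odd $r$, all weights are $1$. For even $r$, there are $r-1$ cliques of weight $b=1+\gamma_r/r=\frac{3r-3}{3r-4}$ and one of weight $a=b-\gamma_r=\frac{2r-3}{3r-4}$.
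\end{definition}

\begin{observation}\label{obs:extremal}
If $r\ge2$ and $H$ is $r$-extremal, then $F(H)=2r-\gamma_r$.
\end{observation}

\begin{proof}
For a disjoint union of cliques of weights $a_i$ we have
\begin{equation}\label{eq:cliques}
F(H)=\sum_ia_i^2+\max\Bigl\{\sum_iy_i^2:\ |y_i|\le a_i,\ \sum_iy_i=0\Bigr\}.
\end{equation}
By convexity, the maximum is attained with $|y_i|=a_i$ for all but at most one $i$. For odd $r$, the remaining coordinate must be $0$, which gives $2r-1$.

For even $r$, the $r-1$ large cliques cannot all have $|y_i|=b$, as their sum would be an odd multiple of $b>a$. Hence the small clique has $|y_i|=a$, and $r-2$ large cliques have $|y_i|=b$. The latter must cancel because $2b-a>b$, so the last large clique has $|y_i|=a$. Therefore
\[F(H)=2\sum_ia_i^2-(b^2-a^2)=2r+\Bigl(3-\frac4r\Bigr)\gamma_r^2-2\gamma_r=2r-\gamma_r.\qedhere\]
\end{proof}

By Lemma \ref{lem:complement} and Observation \ref{obs:extremal}, Theorem \ref{thm:main} follows from the next statement.

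\begin{theorem}\label{thm:weighted}
Let $r\ge125$ be odd or $r\ge1000$ be even. If $w(V)=r$, $\alpha(H)\le r$ and $F(H)\le2r-\gamma_r$, then $H$ is $r$-extremal.
\end{theorem}

\subsection{From partitions to balanced vectors}

Given a partition $V_1,\dots,V_p$, we view $x\in[-1,1]^p$ as the vector equal to $x_i$ on $V_i$. Its \emph{cost} charges for divided parts and for imbalance:
\[\cost(x)=\sum_i(1-x_i^2)a_i^2+4\Bigl|\sum_ia_ix_i\Bigr|.\]

\begin{lemma}\label{lem:round}
Suppose that $w(V)=r$ and $F(H)\le2r$. If a random vector $x\in[-1,1]^p$ satisfies $\E x_ix_j\ge-\rho$ for all $i\ne j$, then
\[F(H)\ge2I+2(1-\rho)X-\E\cost(x).\]
\end{lemma}

\begin{proof}
Fix $x\in[-1,1]^V$ and put $m=\sum_vw_vx_v$. We claim that $\Phi(x)\le F(H)+4|m|$. By symmetry assume $m\ge0$. Write $Q(y)=\sum_{u\sim v}w_uw_vy_uy_v$, so that $2\Phi(x)=Q(1+x)+Q(1-x)$.

For $\theta=m/(r+m)$, the vector $x'=x-\theta(1+x)$ lies in $[-1,1]^V$ and is balanced. Since $1+x$ and $1-x$ are nonnegative,
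\[2\Phi(x')\ge\bigl((1-\theta)^2+\theta^2\bigr)Q(1+x)+Q(1-x)\ge\frac{r^2+m^2}{(r+m)^2}\cdot2\Phi(x).\]
Thus $\Phi(x)\le(1+2m/r)F(H)\le F(H)+4m$, as claimed.

For $x$ constant on the parts, the bound $h(V_i)\le a_i^2$ gives
\[\Phi(x)\ge2I-\sum_i(1-x_i^2)a_i^2+2\sum_{i<j}(1+x_ix_j)h(V_i,V_j).\]
Combine this with the claim and take expectations.
\end{proof}

\section{Cliques and triangles}\label{sec:counts}

The first lemma finds a clique that fills most of a neighborhood. It is a case of the local version of Fajtlowicz's bound \cite{Fajtlowicz} proposed by Kelly and Postle \cite{KP}, and we claim no novelty for it. The proof applies Fajtlowicz's count to the optimum of a Motzkin--Straus type program \cite{MS}. To the best of our knowledge, this way of proving local bounds is due to Abiad, Kumar and Pragada.

\begin{lemma}\label{lem:clique}
If $V\ne\emptyset$ and $\alpha(H)\le r$, then there are a clique $C$ and a vertex $v\in C$ with
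\[\frac{w(C)}{d(v)}\ge\frac{2w(V)^2}{r\,h(V)}-1.\]
\end{lemma}

\begin{proof}
Let $p_v=w_v/d(v)$, and let $\omega$ be the maximum of $p(C)$ over all cliques $C$. Let $y$ minimize
\[f(y)=\sum_{u\sim v}y_uy_v+\omega\sum_v\frac{y_v^2}{p_v}\]
over probability vectors, and let $S$ be its support. By optimality, $y(N[v])+\omega y_v/p_v=f(y)$ for every $v\in S$.

Among the largest independent subsets of $S$, choose $K$ maximizing $\sum_{v\in K}y_v/p_v$. For $v\in K$, let $C_v$ consist of the vertices of $S$ whose only neighbor in $K$ is $v$. Then $C_v$ is a clique, since otherwise $v$ could be exchanged for two vertices. Exchanging $v$ for one vertex shows that $y_z/p_z\le y_v/p_v$ for all $z\in C_v$. Hence $y(C_v)\le\omega y_v/p_v$.

Every vertex of $S$ lies in some $C_v$ or has at least two neighbors in $K$, so
\[2\le\sum_{v\in K}\bigl(y(N[v])+y(C_v)\bigr)\le rf(y).\]
On the other hand, the inequality $\frac{2}{d(u)d(v)}\le\frac1{d(u)^2}+\frac1{d(v)^2}$ gives $\sum_{u\sim v}p_up_v\le p(V)$. Therefore $f(y)\le f(p/p(V))\le(1+\omega)/p(V)$. By the Cauchy--Schwarz inequality,
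\[1+\omega\ge\frac{2p(V)}r\ge\frac{2w(V)^2}{r\,h(V)}.\]
Take a clique $C$ with $p(C)=\omega$ and a vertex $v\in C$ of least degree. Then $w(C)/d(v)\ge\omega$.
\end{proof}

Let $T=\sum_vw_vh(N[v])$ be the weighted number of ordered triangles. Minimizing the number of triangles for a given independence number is another problem of Erd\H{o}s; see \cite{DHMNS,PV}. We need a bound that holds for every $r$ and is tight for $r$ equal cliques, so we include an edge term.

\begin{lemma}\label{lem:triangles}
If $\alpha(H)\le r$, then $2T+h(V)\ge8w(V)-5r$.
\end{lemma}

\begin{proof}
We use induction on $r$. The statement is trivial for the empty graph, which covers $r=0$. Put $f(H)=2T+h(V)-8w(V)$. As $T\ge\sum_vw_v^3$, this function attains its minimum over all nonnegative weightings of $V$. We may assume that $w$ is a minimizer, delete the vertices of weight zero, and assume that some vertex remains.

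Differentiating in $w_v$ gives $6h(N[v])+2d(v)=8$. Writing $d(v)=1+u$, we obtain
\[D(v):=d(v)^2-h(N[v])=u\Bigl(u+\frac73\Bigr).\]
Since $D(v)\ge0$ and $u>-1$, we have $u\ge0$.

Let $J(v)$ be the total weight $\sum w_aw_bw_c$ of ordered triples of pairwise nonadjacent vertices in $N[v]$. Consider the symmetric matrix $M$ indexed by $N[v]$, with entry $\sqrt{w_aw_b}$ if $a\not\sim b$ and $0$ otherwise. Then $J(v)=\operatorname{tr}M^3\le(\operatorname{tr}M^2)^{3/2}=D(v)^{3/2}$.

Let $\Delta_v$ denote the decrease of a quantity when $N[v]$ is deleted. We have $\Delta_vw(V)=d(v)$ and
\begin{align*}
\sum_vw_v\Delta_vh(V)&=\sum_{a\sim b}w_aw_b\,w(N[a]\cup N[b])=\sum_vw_v\bigl(d(v)^2+D(v)\bigr),\\
\sum_vw_v\Delta_vT&=\sum_{a\sim b\sim c\sim a}w_aw_bw_c\,w(N[a]\cup N[b]\cup N[c])=\sum_vw_v\bigl(d(v)^3-J(v)\bigr).
\end{align*}
For the last equality, apply inclusion--exclusion to both sides. Each becomes $3t_1-3t_2+t_3$, where $t_i$ is the weighted number of homomorphisms to $H$ from a triangle with a fourth vertex joined to $i$ of its vertices.

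It follows that $\sum_vw_v(\Delta_vf+5)=\sum_vw_vg(v)$, where
\[g=2d^3-2J+d^2+D-8d+5\ge u\Bigl(2u^2+8u+\frac73\Bigr)-2u^{3/2}\Bigl(u+\frac73\Bigr)^{3/2}.\]
The right side is nonnegative. Indeed, using $4u^3\ge4u^2-u$,
\[\Bigl(2u^2+8u+\frac73\Bigr)^2-4u\Bigl(u+\frac73\Bigr)^3=4u^3+8u^2-\frac{364}{27}u+\frac{49}9\ge12u^2-15u+5>0.\]
So some $v$ has $\Delta_vf\ge-5$. Since $\alpha(H-N[v])\le r-1$, induction gives $f(H)\ge-5r$.
\end{proof}

\section{Partitions into dense parts}\label{sec:partition}

We construct the parts one at a time.

\begin{definition}
A \emph{reduction} of $H$ consists of a set $U\subseteq V$ and a weighted graph $H'$ with $\alpha(H')<\alpha(H)$, obtained by adding edges to the subgraph induced on $W=V\setminus U$. For $0<c\le1$, its \emph{$c$-value} is
\[h(U)+c\,h(U,W)-\bigl(h'(W)-h(W)\bigr),\]
where $h'$ is computed in $H'$.
\end{definition}

\begin{observation}\label{obs:combine}
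Suppose that a reduction has $c$-value at least $A$, and that a partition of $W$ satisfies $I+cX\ge B$ in $H'$. Then adding the part $U$ gives a partition with $I+cX\ge A+B$ in $H$.
\end{observation}

\begin{proof}
The added edges contribute $h'(W)-h(W)$ to $I+2X$, and hence at most that much to $I+cX$.
\end{proof}

Removing a neighborhood $N[v]$ is a reduction with no added edges. The next lemma gives a better one when $H$ is sparse. Adding edges to lower the independence number is in the spirit of struction \cite{EHW} and edge projection \cite{MaS}.

\begin{lemma}\label{lem:reduction}
Let $0<c\le1$. If $V\ne\emptyset$, $\alpha(H)\le r$ and
\[h(V)\le\frac8{8-c^2}\cdot\frac{w(V)^2}r,\]
then $H$ has a reduction of $c$-value at least $w(U)^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:clique} gives a clique $C$ with $w(C)\ge(1-c^2/4)d(v)$ for some $v\in C$. For every vertex $z$, put $o(z)=w(N[z]\setminus C)$. Let $b$ minimize $o$ over all of $V$, and put
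\[t=o(b),\qquad P=N[b]\setminus C,\qquad\lambda=\frac2c-1\ge1.\]
Since $t\le o(v)\le\frac{c^2}{4-c^2}w(C)$, we have
\begin{equation}\label{eq:large-clique}
c\,w(C)\ge(2+2\lambda-c)t.
\end{equation}

For $y\in P$, let $\phi(y)$ be the least value of $o$ on a non-neighbor of $y$, with $\phi(y)=\infty$ if there is none. Arrange $P$ along $[0,t]$ in order of decreasing $\phi$, giving each vertex an interval whose length is its weight. Cut at the point $s$ where this step function crosses the increasing line $t+\lambda s$, taking an endpoint if it stays on one side. After splitting at most one vertex, we obtain $Y\subseteq P$ with $w(Y)=s\in[0,t]$ such that
\[\phi\ge t+\lambda s\ \text{ on }Y,\qquad\phi\le t+\lambda s\ \text{ on }P\setminus Y.\]
Let $U=C\cup Y$. For each $y\in P\setminus Y$, choose a non-neighbor $\pi(y)$ with $o(\pi(y))\le t+\lambda s$. Form $H'$ by joining each such $y$ to all of $N[\pi(y)]\cap W$, where neighborhoods are taken in $H$.

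Let $K$ be independent in $H'$. If $K$ avoids $N[b]$, then $b$ extends it to a larger independent set of $H$. Otherwise $K$ contains some $y\in P\setminus Y$. Then $K$ avoids $N[\pi(y)]$, and $\pi(y)$ extends it. So $\alpha(H')<\alpha(H)$.

By \eqref{eq:large-clique} and $s\le t$, the added edges satisfy
\begin{equation}\label{eq:added}
h'(W)-h(W)\le2(t-s)(t+\lambda s)\le c\,(t-s)\bigl(w(C)+s\bigr)=c\,(t-s)\,w(U).
\end{equation}

For $z\in U$, put $g(z)=w(Y\setminus N[z])\le s$. Every nonadjacent pair in $U$ meets $Y$, so
\[w(U)^2-h(U)\le2\sum_{z\in U}w_zg(z).\]
If $g(z)>0$, then $z$ has a non-neighbor in $Y$, so $o(z)\ge t+\lambda s$. In all cases $o(z)\ge t+\lambda g(z)$, and therefore
\[w(N[z]\cap W)=o(z)-s+g(z)\ge t-s+\frac2c\,g(z).\]
Summing over $U$ gives $c\,h(U,W)\ge c\,(t-s)\,w(U)+w(U)^2-h(U)$. Together with \eqref{eq:added}, this proves the lemma.
\end{proof}

The case $\varepsilon=0$ of the next theorem is the estimate given by F\"uredi's argument \cite{Furedi}.

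\begin{theorem}\label{thm:partition}
Let $r\ge1$ and $0\le\varepsilon\le\frac1{30}$. If $\alpha(H)\le r$, then $H$ has a partition into $r$ parts with
\[I+(1-\varepsilon)X\ge\sum_ia_i^2-20\varepsilon\sum_i\Bigl(a_i-\frac{w(V)}r\Bigr)^2.\]
\end{theorem}

\begin{proof}
We use induction on $r$. The cases $r=1$ and $V=\emptyset$ are trivial. Otherwise scale the weights so that $w(V)=r$, and put $c=1-\varepsilon$. It suffices to find a reduction of $c$-value at least
\begin{equation}\label{eq:step}
w(U)^2-20\varepsilon\bigl(w(U)-1\bigr)^2.
\end{equation}
Indeed, we then apply induction to $H'$ and use Observation \ref{obs:combine}. The sum of squared deviations of the other $r-1$ weights from their own mean is at most the sum of their squared deviations from $1$.

We have $c^2\ge\frac{841}{900}>\frac{40}{43}$, so $\frac8{8-c^2}>\frac{43}{38}$. If $h(V)\le\frac{43}{38}r$, Lemma \ref{lem:reduction} gives the required reduction.

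Otherwise, choose $v$ with probability $w_v/r$, take $U=N[v]$, and add no edges. Put $u=\E d(v)-1>\frac5{38}$. Double counting gives
\begin{equation}\label{eq:random-neighborhood}
\E\bigl[h(U)+h(U,W)\bigr]=\E\sum_{z\sim v}w_zd(z)=\E d(v)^2.
\end{equation}
By Lemma \ref{lem:triangles}, $\E h(U)=T/r\ge1-u/2$. As $\frac52u\le19u^2\le19\,\E(d(v)-1)^2$, we get
\[\E h(U,W)\le\E d(v)^2-1+\frac u2=\E(d(v)-1)^2+\frac52u\le20\,\E(d(v)-1)^2.\]
Subtracting $\varepsilon$ times this from \eqref{eq:random-neighborhood} shows that some $v$ achieves \eqref{eq:step}.
\end{proof}

\section{The odd case}\label{sec:odd}

\begin{proof}[Proof of Theorem \ref{thm:weighted} for odd $r$]
Take the partition from Theorem \ref{thm:partition} with $\varepsilon=0.0241$. Put $e_i=a_i-1$ and $\sigma=\sum_ie_i^2$. Then $\sum_ie_i=0$ and
\begin{equation}\label{eq:odd-partition}
I+(1-\varepsilon)X\ge r+(1-20\varepsilon)\sigma.
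\end{equation}

Choose $k\in\{1,\dots,r\}$ uniformly and set $\xi_k=0$. Give the other indices uniformly random signs $\xi_i=\pm1$ with sum zero. Then $\E\xi_i^2=1-\frac1r$ and $\E\xi_i\xi_j=-\frac1r$ for $i\ne j$. Hence $m=\sum_i\xi_ia_i=\sum_i\xi_ie_i$ satisfies $\E m^2=\sigma$.

Let $x_i=\xi_i$ for $i\ne k$, and let $x_k\in[-1,1]$ minimize $|m+a_kx_k|$. Since $k\in\{i,j\}$ with probability $\frac2r$, we have $\E x_ix_j\ge-\frac3r$ for $i\ne j$.

If $|m|\le a_k$, then $\cost(x)\le a_k^2=1+2e_k+e_k^2$. Otherwise
\[\cost(x)=4|m|-4a_k\le\frac89m^2+\frac12-4e_k.\]
Since $(1+6e_k)^2\ge0$, in both cases $\cost(x)\le\frac89m^2+1+2e_k+18e_k^2$. Therefore
\[\E\cost(x)\le1+\Bigl(\frac89+\frac{18}r\Bigr)\sigma.\]
Lemma \ref{lem:round} and \eqref{eq:odd-partition} now give
\[F(H)\ge2r-1+\Bigl(\frac{10}9-40\varepsilon-\frac{18}r\Bigr)\sigma+2\Bigl(\varepsilon-\frac3r\Bigr)X.\]
Both brackets are positive for $r\ge125$. As $F(H)\le2r-1$, we conclude that $\sigma=X=0$. By \eqref{eq:odd-partition} every part is a clique, so $H$ is $r$-extremal.
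\end{proof}

\section{The even case}\label{sec:even}

For even $r$ the extremal graph has unequal parts, so near it we cannot afford the error term in Theorem \ref{thm:partition}. There we use only Lemma \ref{lem:reduction}, and keep together whatever remains when it stops applying. We first describe a random vector suited to this.

Let $w(V)=r$, and let $V_1,\dots,V_s,W$ be a partition, where $W$ may be empty. Let $q\equiv s\pmod2$ be an integer with $s-|q|\ge800$. Put
\[\beta=w(W),\qquad\bar a=\frac{r-\beta}s,\qquad m_0=\beta-q\bar a,\qquad\sigma=\sum_{i=1}^s(a_i-1)^2.\]
Define $x$ as follows.
\begin{enumerate}
\item Choose $\xi\in\{-1,1\}^s$ uniformly subject to $\sum_i\xi_i=-q$, and put $m=\beta+\sum_i\xi_ia_i$.
\item Choose $k$ uniformly among the indices for which $\xi_k$ has the sign of $m$, counting $m=0$ as positive.
\item Set $x_W=1$, and $x_i=\xi_i$ for $i\ne k$. Set $x_k=\xi_k(1-|m|/a_k)$ if $|m|<2a_k$, and $x_k=-\xi_k$ otherwise.
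\end{enumerate}
By construction,
\begin{equation}\label{eq:even-cost}
\cost(x)=\begin{cases}2a_k|m|-m^2&\text{if }|m|<2a_k,\\4|m|-8a_k&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:even-vector}
For distinct $i,j\le s$ we have
\[\E x_ix_j\ge-\frac1{s-1}-\frac8{s-|q|},\qquad\E x_ix_W\ge-\frac{|q|}s-\frac4{s-|q|}.\]
Moreover, $\E\cost(x)\le0.69+\frac12m_0^2+0.57\sigma$.
\end{lemma}

\begin{proof}
We have $\E\xi_i=-q/s$ and $\E\xi_i\xi_j=\frac{q^2-s}{s(s-1)}\ge-\frac1{s-1}$. Each index equals $k$ with probability at most $\frac2{s-|q|}\le\frac1{400}$, and $|x_k-\xi_k|\le2$. This gives the first two bounds.

Since $m=m_0+\sum_i\xi_i(a_i-\bar a)$,
\begin{equation}\label{eq:second-moment}
\E m^2=m_0^2+(1-\E\xi_1\xi_2)\sum_i(a_i-\bar a)^2\le m_0^2+\frac s{s-1}\sigma.
\end{equation}
From \eqref{eq:even-cost},
\[\cost(x)\le\frac12m^2+\max\Bigl\{\frac23a_k^2,\ 8-8a_k\Bigr\}\le\frac12m^2+0.69+24(a_k-1)^2.\]
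The last step amounts to two quadratics in $a_k$ having negative discriminant. Finally, $\E(a_k-1)^2\le\sigma/400$ and $\frac s{2(s-1)}+\frac{24}{400}<0.57$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted} for even $r$]
Since $\gamma_r>\frac13$, the hypothesis gives
\begin{equation}\label{eq:hypothesis}
F(H)<2r-\frac13.
\end{equation}
For a partition into $r$ parts, we use the vector above with $W=\emptyset$, $s=r$ and $q=0$. Then $m_0=0$, and all expected products are at least $-0.01$. Lemmas \ref{lem:round} and \ref{lem:even-vector} yield
\begin{equation}\label{eq:no-block}
F(H)\ge2(I+0.99X)-\E\cost(x)\ge2(I+0.99X)-0.69-0.57\sigma.
\end{equation}

We first show that $h(V)<r+8$. Theorem \ref{thm:partition} with $\varepsilon=\frac1{30}$ gives a partition with $I+\frac{29}{30}X\ge r+\frac\sigma3$. If $h(V)\ge r+8$, then
\[I+0.99X=\frac{303}{310}\Bigl(I+\frac{29}{30}X\Bigr)+\frac7{310}h(V)\ge r+0.18+0.32\sigma.\]
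By \eqref{eq:no-block}, $F(H)\ge2r-0.33$, contrary to \eqref{eq:hypothesis}.

We now build a new partition by applying Lemma \ref{lem:reduction} repeatedly with $c=0.9$. After $s$ steps we have parts $V_1,\dots,V_s$ and a graph $H'$ on the remaining set $W$, with $\alpha(H')\le\ell:=r-s$. Since $\frac8{8-c^2}>\frac{10}9$, we can continue until either $W=\emptyset$, or $\ell\ge1$ and $h'(W)>\frac{10}{9\ell}w(W)^2$.

\begin{case}
The process ends with $W\ne\emptyset$.
\end{case}

As $h'(W)\le w(W)^2$, we have $\ell\ge2$. By Observation \ref{obs:combine}, the partition $V_1,\dots,V_s,W$ of $H$ satisfies
\begin{equation}\label{eq:block}
I+0.9X\ge\sum_{i=1}^sa_i^2+\frac{10\beta^2}{9\ell}=r+\sigma+\Gamma,
\end{equation}
where
\[\Gamma=\frac{(\beta-\ell)^2}\ell+\frac{\beta^2}{9\ell}=\frac\ell{10}+\frac{10}{9\ell}(\beta-0.9\ell)^2.\]
The left side of \eqref{eq:block} is at most $h(V)$, so $\Gamma<8$. It follows that $\ell<80$, $|\beta-\ell|<26$ and $\beta<76$. Consequently $s>920$, $r/s<1.09$ and $0<\bar a<1.03$.

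Choose $q\equiv s\pmod2$ minimizing $|m_0|=|\beta-q\bar a|$. As $r$ is even, $q=\ell$ is one candidate, so
\begin{equation}\label{eq:m0}
|m_0|\le\min\Bigl\{\bar a,\ \frac rs|\beta-\ell|\Bigr\}.
\end{equation}
In particular, $\frac{|q|}s\le\frac\beta{r-\beta}+\frac1s<0.09$ and $s-|q|>800$. By Lemma \ref{lem:even-vector}, we may apply Lemma \ref{lem:round} with $\rho=0.1$. With \eqref{eq:block}, this gives
\[F(H)\ge2r-0.69+2\Gamma-\frac12m_0^2.\]
To contradict \eqref{eq:hypothesis}, it suffices to show that $2\Gamma-\frac12m_0^2\ge0.36$.

Suppose $\ell\ge4$, and put $y=|\beta-0.9\ell|$. Multiplying the two bounds in \eqref{eq:m0} gives $m_0^2\le1.2|\beta-\ell|\le1.2(y+0.1\ell)$. Therefore
\[2\Gamma-\frac12m_0^2\ge0.14\ell+\frac{20}{9\ell}y^2-0.6y\ge0.0995\ell>0.36.\]

Suppose $\ell\in\{2,3\}$. Then \eqref{eq:m0} gives $m_0^2\le1.01(\beta-\ell)^2$. With $A=\frac2\ell-0.505$ and $B=\frac2{9\ell}$,
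\[2\Gamma-\frac12m_0^2\ge A(\beta-\ell)^2+B\beta^2\ge\frac{\ell^2}{1/A+1/B}.\]
This exceeds $0.362$ for $\ell=2$ and $0.45$ for $\ell=3$. So this case cannot occur.

\begin{case}
The process ends with $W=\emptyset$.
\end{case}

Adding empty parts if necessary, we obtain a partition into $r$ parts with
\begin{equation}\label{eq:exact}
I+0.9X\ge\sum_ia_i^2=r+\sigma.
\end{equation}
If $\sigma\ge\frac14$, then \eqref{eq:no-block} gives $F(H)\ge2r+1.43\sigma-0.69\ge2r-0.3325$, contrary to \eqref{eq:hypothesis}. Hence $\sigma<\frac14$, and every $a_i$ exceeds $\frac12$. By \eqref{eq:even-cost},
\begin{align*}
\cost(x)&=2a_k|m|-m^2+(|m|-2a_k)_+(|m|+4)\\
&\le2a_k|m|-m^2+(|m|-1)_+(|m|+4).
\end{align*}
Given $\xi$, the index $k$ is uniform among $r/2$ parts of total weight $(r+|m|)/2$, so $\E[a_k\mid\xi]=1+|m|/r$. Also, the equality in \eqref{eq:second-moment} gives $\sigma=\frac{r-1}r\E m^2$. The first inequality in \eqref{eq:no-block}, together with \eqref{eq:exact}, now yields
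\[F(H)\ge2r+0.18X+\E\varphi(|m|),\qquad\varphi(y)=\Bigl(3-\frac4r\Bigr)y^2-2y-(y-1)_+(y+4).\]
For $y\le1$ we have $\varphi(y)=(y-\gamma_r)^2/\gamma_r-\gamma_r$. For $y>1$ we have $\varphi(y)=(2-\frac4r)y^2-5y+4>0$. Since $F(H)\le2r-\gamma_r$, it follows that $X=0$ and that $|m|=\gamma_r$ for every $\xi$. By \eqref{eq:exact}, $H$ is a disjoint union of $r$ cliques.

It remains to identify their weights. Exchanging opposite signs $\xi_i,\xi_j$ changes $m$ by $\pm2(a_i-a_j)$, so $|a_i-a_j|\in\{0,\gamma_r\}$. As $m\ne0$, the weights take exactly two values. If both occurred at least twice, $m$ would take at least three values. So one clique differs in weight from all the others by $\gamma_r$.

Suppose it is the larger one, so that the others have weight $b=1-\gamma_r/r$. In \eqref{eq:cliques}, give it $y_i=b+\gamma_r$, give one other clique $y_i=b-\gamma_r$, and give the rest values $\pm b$ with sum $-2b$. This shows that $F(H)\ge2r+3\gamma_r^2-2\gamma_r\ge2r-\frac13$, contrary to \eqref{eq:hypothesis}. Thus the exceptional clique is the smaller one, and $H$ is $r$-extremal.
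\end{proof}

\end{document}
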